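\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\title{Strong Laws of Large Numbers for Fragmentation and Branching Processes without a Malthusian Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The classical strong laws for fragmentation and Crump--Mode--Jagers processes require a Malthusian parameter. We prove strong laws which do not. Under a regularity condition, the empirical measure of the fragments frozen on falling below size $\eta$ converges almost surely after a random normalisation, and its limit contains a new condensation term. When fertility grows at a random exponential rate with a regularly varying tail, we identify the normalisation and describe the condensate. For the Bianconi--Barab\'asi network in its condensation phase, this gives a Gamma-shaped condensation wave. It also shows that the largest degree among $n$ vertices is of order $n/\log\log n$ in probability, although infinitely often one vertex holds almost the whole condensate.
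\end{abstract}

\section{Fragmentation and Branching Processes}

A fragmentation process describes an object which breaks up randomly and repeatedly. If minus the logarithm of a size is read as a time of birth, it becomes a general, or Crump--Mode--Jagers (C-M-J), branching process. The strong law of large numbers is due to Nerman \cite{N} for C-M-J processes, and to Harris, Knobloch and Kyprianou \cite{HKK} for fragmentations. Both results rest on a Malthusian parameter and its martingale. Such a parameter need not exist, because the Laplace transform of the mean reproduction may jump from $+\infty$ to a value below $1$. This is also the mechanism behind Bose--Einstein condensation in growing networks \cite{BB,BCDR,DMM}. The purpose of this article is to find what replaces the strong law in that case. We first introduce the processes and the assumptions.

Let $\mathcal S$ be the set of sequences $\s=(s_1,s_2,\dots)$ with $s_1\ge s_2\ge\dots\ge0$ and $\sum_is_i\le1$. Let $\nu$ be a measure on $\mathcal S\setminus\{(1,0,\dots)\}$ with $\int(1-s_1)\nu(d\s)<\infty$. We consider the self-similar fragmentation with dislocation measure $\nu$, index $\alpha\in\mathbb R$ and no erosion, started from a unit mass \cite{B}. Thus a fragment of size $x$ breaks into pieces $x\s$ at rate $x^\alpha\nu(d\s)$. The measure $\nu$ may be infinite and may dissipate mass. We always assume that $\nu(s_1=0)=0<\nu(s_2>0)$. We also assume that $\nu$ is non-lattice: there is no $d>0$ such that, $\nu$-a.e., all the positive $s_i$ lie in $e^{-d\mathbb N}$.

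For $0<\eta\le1$, freeze every fragment at the moment its size falls below $\eta$, and let $(X_{\eta,j})_{j\geq 1}$ be the frozen sizes. They do not depend on $\alpha$ (see \cite[Section 2]{HKK}). Put
\[
\Phi(p)=\int_{\mathcal S}\Big(1-\sum_is_i^{1+p}\Big)\nu(d\s)\in[-\infty,\infty),\qquad p^*=\inf\{p>-1:\Phi(p)\ge0\}.
\]
Then $p^*\in(-1,0]$ and $\Phi(p^*)\ge0$. A Malthusian parameter exists exactly when $\Phi(p^*)=0$. Our main interest is in the case $\Phi(p^*)>0$.

Write $\lambda=1+p^*$ and $c_\s(t)=\#\{i\ge2:s_i\ge e^{-t}\}$. For a function $h\geq0$ and $u,\eps>0$, the quantity
\[
\Delta_{u,\eps}h(t)=\big(|h(t+u)-e^{\lambda u}h(t)|-\eps h(t)\big)^+
\]
measures the failure of $h$ to grow at rate $\lambda$.

\medskip
\noindent{\bf (A):} At least one of the following holds.
\begin{enumerate}
\item[(i)] For all $u,\eps>0$ there is $\theta<\lambda$ with $\int\Delta_{u,\eps}c_\s(t)\,\nu(d\s)=O(e^{\theta t})$ as $t\to\infty$.
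\item[(ii)] The function $\bar c(t)=\int c_\s(t)\nu(d\s)$ satisfies $\bar c(t+u)/\bar c(t)\to e^{\lambda u}$ for all $u$, and $\int c_\s(t)^2\nu(d\s)=O(e^{2\theta t})$ for some $\theta<\lambda$.
\end{enumerate}

Condition (i) is automatic if $\Phi$ is finite somewhere to the left of $p^*$. It also covers dislocations whose debris follows a power law with a random exponent, as in the example at the end of this section. When $\Phi(p^*)>0$, condition (ii) holds for every binary $\nu$ such that $\nu(s_2\ge x)$ varies regularly at $0$.

We turn to branching processes. Let $\xi$ be a non-decreasing c\`adl\`ag process with $\xi(t)=0$ for $t\le0$, and let $\xi_1,\xi_2,\dots$ be independent copies. Each copy may carry further random marks. Define birth times and the population size by
\[
\tau_1=0,\qquad \tau_{k+1}=\inf\Big\{t\ge0:\sum_{j\le k}\xi_j(t-\tau_j)\ge k\Big\},\qquad N(t)=\#\{k:\tau_k\le t\}.
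\]
We call $O_k(t)=\xi_k(t-\tau_k)$ the offspring of individual $k$ by time $t$, so that
\begin{equation}\label{basic}
N(t)=1+\Big\lfloor\sum_kO_k(t)\Big\rfloor .
\end{equation}
For integer-valued $\xi$ this is the C-M-J process, with individuals listed in order of birth as in \cite{N}. Real values are allowed in order to include networks which are not trees. Let $\mathcal F_k$ be generated by the first $k$ copies and their marks. Then $\tau_k$ is $\mathcal F_{k-1}$-measurable.

Let $\mu(da)=\E\xi(da)$ and $\hat\mu(q)=\int e^{-qa}\mu(da)$, and in this setting put
\[
\lambda=\inf\{q>0:\hat\mu(q)\le1\},\qquad r=\hat\mu(\lambda)\le1.
\]
We assume that $0<\lambda<\infty$ and that $\mu$ is not carried by any $d\mathbb Z$. A Malthusian parameter exists exactly when $r=1$. The counterpart of (A) is the following.

\medskip
\noindent{\bf (R):} For all $u,\eps>0$ there is $\theta<\lambda$ with $\E\Delta_{u,\eps}\xi(t)=O(e^{\theta t})$.
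\medskip

\noindent Informally, an old individual with very many children is still gaining them at a rate close to $\lambda$. For the finer results we choose the unit of time so that $\lambda=1$, and we assume more.

\medskip
\noindent{\bf (B):} We have $r=\hat\mu(1)<1$, and $\xi$ carries mutually independent marks $V>0$ and $G\in(0,1)$ with the following properties. For some $\theta<1$, both $V$ and
\[
Y=\sup_{t\ge0}e^{-\theta t}\big|\xi(t)-Ve^{(1-G)t}\big|
\]
are square integrable. The function $x\mapsto\P(G\le x)$ varies regularly at $0$ with index $\gamma>1$.
\medskip

For an example, fix $d<1$, take $G$ as in (B), and let $\nu$ be the law of $s_i=(c/i)^{1/D}$, where $D=d(1-G)$. Regard a fragment of size $x$ as an individual born at time $-d\log x$. Then $\xi(t)=\lfloor ce^{(1-G)t}\rfloor$ and $r\le c\,\E(1/G)$. So for small $c>0$ both (A) and (B) hold, with $p^*=d-1$ and $\Phi(p^*)>0$.

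\section{Main results}

As in \cite{HKK}, we study the weighted empirical measure given by
\[
\langle\rho_\eta,f\rangle=\sum_jX_{\eta,j}^{1+p^*}f(X_{\eta,j}/\eta).
\]
Define a deterministic measure on $(0,1]$, finite on compact sets, by
\begin{equation}\label{rho}
\rho(dx)=\Big(\Phi(p^*)+\int_{\mathcal S}\sum_is_i^{1+p^*}\ind{s_i<x}\,\nu(d\s)\Big)\frac{dx}x .
\end{equation}

\begin{theorem}[Strong law for fragmentations]\label{frag}
Assume {\rm(A)}. There is a positive process $(\Lambda_\eta)$, almost surely slowly varying as $\eta\downarrow0$, such that
\[
\lim_{\eta\downarrow0}\frac{\langle\rho_\eta,f\rangle}{\Lambda_\eta}=\langle\rho,f\rangle\qquad\text{a.s.}
\]
for every continuous $f:[0,1]\to\mathbb R$ which vanishes near $0$. If $\Phi(p^*)>0$, then $\Lambda_\eta\to0$ a.s.
\end{theorem}

When $\Phi(p^*)=0$, the measure $\rho$ is, up to a constant, the limit found by Bertoin and Mart\'\i nez \cite{BM} and in \cite{HKK}. The new term $\Phi(p^*)\,dx/x$ is the condensate. It comes from fragments of size comparable to $\eta$ which break off directly from much larger ones.

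Some assumption like (A) is needed. Let $\nu$ be the unit mass at a sequence with $\lfloor e^{t_j/2}/(4j^2)\rfloor$ terms equal to $e^{-t_j}$, $j\geq1$, where $t_1\geq3$ and $t_j$ increases rapidly. Then $p^*=-1/2$ and $\Phi(p^*)>0$. Take $\eta=2e^{-t_j}$. The first dislocation leaves about $e^{t_j/2}/(4j^2)$ fragments of size $\eta/2$. There are at most $C_je^{\theta_jt_j}$ other fragments of size at least $\eta/4$, where $C_j$ and $\theta_j<1/2$ depend only on $t_1,\dots,t_{j-1}$. Hence the restriction of $\rho_\eta$ to $[1/4,1]$ concentrates at $1/2$ along this sequence.

Theorem \ref{frag} will follow from a result for branching processes. A \emph{characteristic} is a real c\`adl\`ag process $\phi$ attached to $\xi$ as a mark, and $Z^\phi(t)=\sum_k\phi_k(t-\tau_k)$. Call $\phi$ \emph{moderate} if it vanishes on a deterministic half-line $(-\infty,-c)$ and $\E\sup_ae^{-\theta a}|\phi(a)|<\infty$ for some $\theta\in(0,\lambda)$.

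\begin{theorem}[Strong law for branching processes]\label{cmj}
Assume {\rm(R)} and let $\phi$ be moderate. Almost surely on $\{N(\infty)=\infty\}$, as $t\to\infty$,
\[
\frac{N(t+u)}{N(t)}\to e^{\lambda u}\quad(u\in\mathbb R),\qquad
\frac{Z^\phi(t)}{N(t)}\to\lambda\int_{\mathbb R}e^{-\lambda a}\,\E\phi(a)\,da .
\]
\end{theorem}

Nerman's ratio theorem \cite[Theorem 6.3]{N} gives this conclusion when $\hat\mu(\theta)<\infty$ for some $\theta<\lambda$. That condition forces $r=1$ and makes (R) trivial. Recent strong laws on general type spaces, such as \cite{BBC}, also assume Malthusian eigenelements. For general C-M-J processes with $r<1$, the only earlier growth result we know of is the logarithmic one, $t^{-1}\log N(t)\to\lambda$; see Biggins \cite{Big}.

Take $\phi=\xi\mathbf 1_{[0,A)}$ and let $A\to\infty$. Theorem \ref{cmj} shows that mothers of bounded age account for only a proportion $r$ of the population. The next theorem locates the remaining proportion $1-r$ and finds the growth of $N$. Under (B), set $v=\E V$ and
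\[
\Lambda(t)=e^{-t}N(t),\qquad C(t)=\sum_ke^{-\tau_k}V_ke^{-G_kt},\qquad M(t)=\max_kO_k(t).
\]
We write $\mathbf e$ for a standard exponential variable.

\begin{theorem}[The condensate]\label{cond}
Assume {\rm(B)} and let $t\to\infty$.
\begin{enumerate}
\item[(i)] Almost surely $C(t)=t^{-\gamma+o(1)}$ and $\Lambda(t)/C(t)\to1/(1-r)$. In probability,
\[
\frac{\Lambda(t)}{\P(G\le1/t)\,(\log t)\,\Lambda(\log t)}\to\frac{v\,\Gamma(\gamma+1)\,\gamma^{1-\gamma}}{(1-r)(\gamma-1)} .
\]
\item[(ii)] Let $T=t$, or more generally let $T=T_t$ be random times with $T/t\to1$ a.s. For every $x>0$, in probability,
\[
\frac1{N(T)}\sum_{k:\,G_k\le x/t}O_k(T)\to\frac{1-r}{\Gamma(\gamma)}\int_0^xy^{\gamma-1}e^{-y}\,dy .
\]
\item[(iii)] For the same $T$, in distribution,
\[
(\log t)\,\frac{M(T)}{N(T)}\to\frac{(1-r)(1-1/\gamma)}{\mathbf e}.
\]
\item[(iv)] Almost surely, $\liminf M(t)/N(t)=0$ and $\limsup M(t)/N(t)=1-r$.
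\end{enumerate}
\end{theorem}

Thus the random function $C$ takes the place of the martingale limit. The last relation in (i) can be iterated. If $\P(G\le x)\sim cx^\gamma$ and $\log_j$ is the $j$-fold logarithm, then for each fixed $j$,
\[
N(t)=e^t\,t^{-\gamma}\,(\log_1t\cdots\log_{j-1}t)^{1-\gamma}\,(\log_jt)^{1-\gamma+o(1)}\qquad\text{in probability.}
\]

Our main application is to the network of Bianconi and Barab\'asi \cite{BB}. Fix $m\ge1$ and give the vertices independent fitnesses distributed as $F\in(0,1)$. Start with one vertex, which is assigned degree $m$. Each new vertex sends $m$ edges to older vertices, one at a time. Each edge chooses its target with probability proportional to fitness times current degree. The condensation phase is given by
\[
r=\E\frac F{1-F}<1 .
\]

\begin{corollary}\label{net}
Suppose that $r<1$ and that $\P(F\ge1-x)$ varies regularly at $0$ with index $\gamma>1$. Let $D_n$ be the largest degree when there are $n$ vertices. Then
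\[
\frac{\log\log n}{mn}\,D_n\to\frac{(1-r)(1-1/\gamma)}{\mathbf e}\ \text{ in distribution},\qquad
\limsup_{n\to\infty}\frac{D_n}{mn}=1-r\ \text{ a.s.}
\]
The proportion of edges whose target has fitness at least $1-x/\log n$ converges in probability to $(1-r)\Gamma(\gamma)^{-1}\int_0^xy^{\gamma-1}e^{-y}dy$.
\end{corollary}

Bianconi and Barab\'asi predicted that in this phase the fittest vertex holds a positive proportion of the edges. Condensation at the maximal fitness was proved by Borgs, Chayes, Daskalakis and Roch \cite{BCDR}; see also \cite{DO}. For a class of processes which includes the case $m=1$, Dereich, Mailler and M\"orters \cite{DMM} showed that nevertheless $D_n/n\to0$ in probability. They found the limit law of the largest family on a random scale, and \eqref{frechet} below is a version of that result. They left the precise growth of the population open. They also conjectured a Gamma-shaped condensation wave, of the kind known for Kingman's deterministic model \cite{DM} and for a network with prescribed normalisation \cite{D}.

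Theorem \ref{cond} answers both questions, with shape parameter $\gamma$. Corollary \ref{net} gives the true order of the largest degree for every $m$, and shows that the original prediction does hold along a random sequence of times. Theorem \ref{cond} does not cover the boundary cases $r=1$ and $\gamma=1$, or tails which are not regularly varying. Theorem \ref{cmj} has no such restrictions.

Section 3 collects four lemmas. Theorems \ref{frag} and \ref{cmj} are proved in Section 4, and Theorem \ref{cond} and its corollary in Section 5.

\section{Preliminary results}

We begin with a first moment bound. With $g(t)=e^{-qt}$, $q>\lambda$, it shows in particular that $N(t)$ is finite.

\begin{lemma}\label{mean}
Let $g:[0,\infty)\to(0,1]$ be continuous and decrease from $1$ to $0$. Suppose that $g(t+a)\le g(t)g(a)$ and $\int g\,d\mu<1$. Then $\E\sum_kg(\tau_k)\le(1-\int g\,d\mu)^{-1}$.
\end{lemma}

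\begin{proof}
By the definition of the birth times, $N(t)\wedge(n+1)\le1+\sum_{k\le n}O_k(t)$. Integration against $-dg(t)$ gives
\[
\sum_{k\le n+1}g(\tau_k)\le1+\sum_{k\le n}\int g(\tau_k+a)\,\xi_k(da)\le1+\sum_{k\le n}g(\tau_k)\int g\,d\xi_k .
\]
Since $\xi_k$ is independent of $\tau_k$, the claim follows by taking expectations and using induction on $n$.
\end{proof}

The next two lemmas hold almost surely on $\{N(\infty)=\infty\}$ and do not use (R).

\begin{lemma}\label{lln}
Let $\phi$ be a characteristic which vanishes on $(-\infty,0)$, is constant on $[A,\infty)$ for a fixed $A$, and has $\E\sup|\phi|<\infty$. With $\bar\phi(a)=\E\phi(a)$,
\[
Z^\phi(t)=\sum_k\bar\phi(t-\tau_k)+o(N(t)).
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$. By dominated convergence and compactness, $[0,\infty)$ can be split into finitely many intervals $I_i$, on each of which the oscillation of $\phi$ has mean at most $\eps$. Pick $a_i\in I_i$. The set $\{k:t-\tau_k\in I_i\}$ is an interval of integers inside $[1,N(t)]$. By the ordinary strong law, the sum of a centred i.i.d.\ sequence over any such interval is $o(N(t))$. Apply this to the centred versions of $\phi_k(a_i)$ and of the oscillation of $\phi_k$ on $I_i$. The total error is at most $2\eps N(t)+o(N(t))$.
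\end{proof}

\begin{lemma}\label{potter}
For each $\theta\in(0,\lambda)$ there is a finite random $H$ such that
\begin{equation}\label{pot}
N(t-a)\le He^{-\theta a}N(t)\qquad\text{for all }a,t\ge0 .
\end{equation}
Moreover, every moderate $\phi$ satisfies
\begin{equation}\label{tail}
\lim_{A\to\infty}\ \sup_{t\ge0}\ \frac1{N(t)}\sum_{k:\,t-\tau_k\ge A}|\phi_k(t-\tau_k)|=0,
\end{equation}
and the supremum is finite for $A=0$.
\end{lemma}

\begin{proof}
Since $\hat\mu(\theta)>1$, there are $0<b<A$ with $\kappa=\int_{(b,A]}e^{-\theta a}\mu(da)>1$. Apply Lemma \ref{lln} to $\xi(a\wedge A)-\xi(a\wedge b)$ and use \eqref{basic}. For all $t$ beyond a random time $t_0$,
\[
\kappa N(t)\ge\int_{(b,A]}N(t-a)\,\mu(da).
\]
Hence $g(t)=e^{-\theta t}N(t)$ satisfies $g(t)\ge\inf_{[t-A,t-b]}g$ for $t\ge t_0$. Fix $u\ge t_0$. As $N$ is non-decreasing, $g\ge e^{-\theta A}g(u)$ on $[u,u+A]$. By induction in steps of length $b$, the same bound holds on $[u,\infty)$. On $[0,t_0]$ the function $g$ is bounded above and away from $0$, so \eqref{pot} follows.

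Now suppose that $U_k=\sup_ae^{-\theta'a}|\phi_k(a)|$ is integrable, and take $\theta\in(\theta',\lambda)$. The variable $U^*=\sup_nn^{-1}\sum_{k\le n}U_k$ is finite. The sum in \eqref{tail} is at most
\[
\sum_{j\ge\lfloor A\rfloor}e^{\theta'(j+1)}U^*N(t-j)\le e^{\theta'}U^*HN(t)\sum_{j\ge\lfloor A\rfloor}e^{-(\theta-\theta')j}. \qedhere
\]
\end{proof}

The last lemma puts (R) in pathwise form.

\begin{lemma}\label{path}
Assume {\rm(R)}. For $u>0$ and $\eps\in(0,1)$ there is a moderate $\phi\geq0$ such that
\[
|\xi(a+u)-e^{\lambda u}\xi(a)|\le\eps\xi(a)+\phi(a)\qquad\text{for all }a\ge0 .
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,u)$ with $|e^{\lambda(u\pm\delta)}-e^{\lambda u}|\le\eps/2$. For $n\delta\le a<(n+1)\delta$, monotonicity of $\xi$ gives
\begin{align*}
\xi(a+u)&\le\xi(n\delta+u+\delta)\le(e^{\lambda u}+\eps)\xi(a)+\Delta_{u+\delta,\eps/2}\,\xi(n\delta),\\
\xi(a+u)&\ge\xi(n\delta+u)\ge(e^{\lambda u}-\eps)\xi(a)-\Delta_{u-\delta,\eps/2}\,\xi((n+1)\delta).
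\end{align*}
Let $\phi(a)$ be the sum of the two $\Delta$ terms. By (R), $\sum_ne^{-\theta n\delta}\E\phi(n\delta)<\infty$ for some $\theta<\lambda$, so $\phi$ is moderate.
\end{proof}

We shall also use the following theorem of Deny \cite{Deny}. \emph{Let $\mu$ be a Radon measure on $\mathbb R$ which is not carried by any $d\mathbb Z$. If $y\ge0$ is locally integrable and $y=y*\mu$ a.e., then $y$ is a.e.\ a non-negative linear combination of the functions $u\mapsto e^{qu}$ with $\hat\mu(q)=1$. In particular, $y=0$ a.e.\ if there is no such real $q$.}

\section{Proofs of Theorems \ref{frag} and \ref{cmj}}

No martingale is used in this section. We show that the functions $u\mapsto N(t+u)/N(t)$ have limit points as $t\to\infty$, and that each limit point solves a convolution equation.

\begin{proof}[Proof of Theorem \ref{cmj}]
We work on $\{N(\infty)=\infty\}$. The lemmas are applied only with rational $A,u,\eps$, so a single null set is discarded.

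Choose $u>0$ with $\E\xi(u)<1$, and take $\phi$ from Lemma \ref{path}. Separating the mothers born by time $t$ from the others, we get
\[
N(t+u)\le1+(e^{\lambda u}+1)N(t)+Z^\phi(t)+\sum_{k\le N(t+u)}\xi_k(u).
\]
Here $Z^\phi(t)=O(N(t))$ by Lemma \ref{potter}, and the last sum is $(\E\xi(u)+o(1))N(t+u)$. Hence $N(t+u)=O(N(t))$, and by iteration this holds for every $u$. By Helly's theorem, any sequence tending to infinity has a subsequence $(t_j)$ along which
\[
y(u)=\lim_jN(t_j+u)/N(t_j)
\]
exists and is finite for all $u\in\mathbb R$. The function $y$ is non-decreasing and $y(0)=1$. By \eqref{pot}, $y(-\infty)=0$.

Let $S_A(t)=\sum_{k:\,t-\tau_k\ge A}O_k(t)$. By \eqref{basic} and Lemma \ref{lln}, applied to $\xi\mathbf 1_{[0,A)}$,
\[
N(t)=\int_{(0,A)}\big(N(t-a)-N(t-A)\big)\,\mu(da)+S_A(t)+o(N(t)).
\]
Therefore $S_A(t_j+u)/N(t_j)$ converges to
\[
b_A(u)=y(u)-\int_{(0,A)}\big(y(u-a)-y(u-A)\big)\,\mu(da)\ \ge0 .
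\]
By monotone convergence, $b_A$ decreases to $b=y-y*\mu\ge0$ as $A\to\infty$.

For $u>0$, the sums $S_{A+u}(t+u)$ and $S_A(t)$ run over the same individuals. So Lemma \ref{path} gives
\[
|S_{A+u}(t+u)-e^{\lambda u}S_A(t)|\le\eps N(t)+\sum_{k:\,t-\tau_k\ge A}\phi_k(t-\tau_k).
\]
Put $t=t_j+x$ and divide by $N(t_j)$. Let $j\to\infty$, then $A\to\infty$ using \eqref{tail}, and then $\eps\to0$. This yields $b(x+u)=e^{\lambda u}b(x)$ for all real $x$ and rational $u$. A measurable function with all rational periods is a.e.\ constant. Hence, for some $b_0\ge0$,
\[
y(x)=y*\mu(x)+b_0e^{\lambda x}\qquad\text{for a.e. }x .
\]
Iteration gives $y(x)\ge b_0e^{\lambda x}\sum_{n\ge0}r^n$ a.e.

If $r=1$, then $b_0=0$, and Deny's theorem shows that $y$ is a.e.\ a multiple of $e^{\lambda x}$. If $r<1$, then $y_0(x)=y(x)-b_0e^{\lambda x}/(1-r)$ is a.e.\ non-negative and solves $y_0=y_0*\mu$. In this case $\hat\mu$ never equals $1$, so $y_0=0$ a.e. In both cases, monotonicity and $y(0)=1$ force $y(x)=e^{\lambda x}$ for all $x$. This proves the first assertion.

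It follows that the empirical law of the ages $t-\tau_k$, $k\le N(t)$, converges weakly to the exponential law with rate $\lambda$. Let $\phi$ be moderate and zero on $(-\infty,0)$. Its mean is c\`adl\`ag, hence a.e.\ continuous. Lemma \ref{lln} then gives the second assertion for $\phi\mathbf 1_{[0,A)}$, and \eqref{tail} allows us to let $A\to\infty$. For a general moderate $\phi$, use $Z^\phi(t)=Z^{\phi(\cdot-c)}(t+c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frag}]
We may take $\alpha=0$. At each dislocation, let the largest piece continue the same individual. Let every other piece start a new individual, whose birth time is minus the logarithm of its size. A new individual has at most half the size of its parent, so every fragment of positive size belongs to an individual of finite generation.

By the Poissonian construction \cite[Chapter 3]{B}, this is a C-M-J process. The life of an individual is a Poisson point process $(\s(z))_{z\ge0}$ with intensity $dz\,\nu(d\s)$. Its relative size is $e^{-\sigma(z)}$, where $\sigma(z)=-\sum_{z'\le z}\log s_1(z')$. This is a driftless subordinator with Laplace exponent $\Psi(q)=\int(1-s_1^q)\nu(d\s)$. The reproduction is
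\[
\xi(t)=\sum_zc_{\s(z)}(t-\sigma(z-)).
\]
Since $\E\int_0^\infty e^{-q\sigma(z)}dz=1/\Psi(q)$, the compensation formula gives
\[
1-\hat\mu(q)=\Phi(q-1)/\Psi(q).
\]
So the two definitions of $\lambda$ agree. The measure $\mu$ is the convolution of $d\bar c$ with the potential measure of $\sigma$. The support of the latter contains $0$ and the support of the L\'evy measure. Thus $\mu$ is non-lattice because $\nu$ is.

We check (R). Note that $c_\s(t)\le e^t(1-s_1)$ and that $c_\s(t)=0$ for $t<\log2$. So the bounds in (A) hold uniformly in $t\in\mathbb R$, with $\theta>0$. Under (A)(i), the subadditivity of $h\mapsto\Delta_{u,\eps}h$ and the compensation formula give
\[
\E\Delta_{u,\eps}\xi(t)\le\text{const}\cdot\E\int_0^\infty e^{\theta(t-\sigma(z))}dz=O(e^{\theta t}).
\]
Under (A)(ii), let $\xi'(t)=\int_0^\infty\bar c(t-\sigma(z))\,dz$. The function $\Delta_{u,\eps}\bar c$ is bounded and has compact support, so in the same way $\E\Delta_{u,\eps}\xi'(t)=O(e^{\theta t})$. Also
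\[
\E\big(\xi(t)-\xi'(t)\big)^2=\E\int_0^\infty dz\int c_\s(t-\sigma(z))^2\,\nu(d\s)=O(e^{2\theta t}).
\]
Hence (R) holds in this case too.

Let $f$ vanish on $[0,x_0]$. Put $\tilde f(x)=x^\lambda f(x)$, $z_a=\inf\{z\ge0:\sigma(z)>a\}$ and
\[
\phi(a)=\tilde f\big(e^{a-\sigma(z_a)}\big)-\sum_z\sum_{i\ge2}\ind{\sigma(z-)>a}\,\tilde f\big(e^{a-\sigma(z-)}s_i(z)\big),\qquad a\in\mathbb R .
\]
Let $\eta=e^{-t}$. In $Z^\phi(t)$, the first term records the first size below $\eta$ of every individual. The second term cancels those individuals whose parent was already below $\eta$ when they split off. Hence $\langle\rho_\eta,f\rangle=\eta^\lambda Z^\phi(t)$.

The process $\phi$ is c\`adl\`ag and vanishes for $a<\log x_0$. For $a\le j$, only pairs $(z,i)$ with $s_i(z)\ge x_0$ and $\sigma(z-)\le j-\log x_0$ contribute to the double sum. Their mean number is $O(e^{\theta j})$ for every $\theta>0$. So $\phi$ is moderate.

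For a.e.\ $a>0$, the subordinator passes $a$ by a jump. In each term substitute $x$ for the argument of $\tilde f$, and apply the compensation formula. This shows that $\int e^{-\lambda a}\E\phi(a)\,da$ equals
\[
\int_0^1f(x)\Big[1+\frac1{\Psi(\lambda)}\int\Big(s_1^\lambda\ind{s_1<x}-\sum_{i\ge2}s_i^\lambda\ind{s_i\ge x}\Big)\nu(d\s)\Big]\frac{dx}x ,
\]
where the $1$ comes from the first term of $\phi$ on $a<0$. Since $\Psi(\lambda)=\Phi(p^*)+\int\sum_{i\ge2}s_i^\lambda\,\nu(d\s)$, this is $\langle\rho,f\rangle/\Psi(\lambda)$.

Every individual has infinitely many children, so $N(\infty)=\infty$. Theorem \ref{cmj} now gives both the limit and the slow variation, with
\[
\Lambda_\eta=\lambda\,\eta^\lambda N(-\log\eta)/\Psi(\lambda).
\]
If $\Phi(p^*)>0$, then $r<1$ and $\sum_ke^{-\lambda\tau_k}<\infty$ by Lemma \ref{mean}. Dominated convergence gives $e^{-\lambda t}N(t)\to0$.
\end{proof}

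\section{Proof of Theorem \ref{cond}}

Assume (B), with $\theta\in[1/2,1)$ as we may. We use the theorems of Karamata and Potter on regular variation \cite[Sections 1.5--1.7]{BGT}. Put
\begin{gather*}
w_k=e^{-\tau_k},\qquad W_k=\sum_{j>k}w_j,\qquad K(t)=\max_kw_kV_ke^{-G_kt},\\
k_t=\lceil1/\P(G\le1/t)\rceil=t^{\gamma+o(1)},\qquad h(t)=v\,\E e^{-Gt}\sim v\,\Gamma(\gamma+1)/k_t .
\end{gather*}

We first check that Theorem \ref{cmj} applies. We have $\E\xi(t)=e^th(t)+O(e^{\theta t})$, so $\lambda=1$ and $\mu$ is non-lattice. Given $u$ and $\eps$, choose $\delta>0$ with $e^u-e^{(1-\delta)u}\le\eps$. Treating $G\le\delta$ and $G>\delta$ separately, we find
\[
\Delta_{u,\eps}\xi(t)\le\text{const}\cdot\big(Ye^{\theta t}+Ve^{(1-\delta)t}\big),
\]
so (R) holds. Finally $N(\infty)=\infty$, because $\xi(\infty)=\infty$.

Thus $x\mapsto N(\log x)$ is a.s.\ regularly varying with index $1$. By inversion, $(w_k)$ is a.s.\ regularly varying with index $-1$, $\tau_k\sim\log k$, and $kw_k\sim\Lambda(\tau_k)$.

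Fix $\beta\in(0,\gamma-1)$. Then $\int a^\beta e^{-a}\mu(da)<\infty$. Lemma \ref{mean}, with $g(t)=(1+\delta t)^\beta e^{-t}$ and $\delta$ small, gives
\begin{equation}\label{wsum}
\E\sum_kw_k(1+\tau_k)^\beta<\infty .
\end{equation}
By Karamata's theorem, $W_k$ is a.s.\ slowly varying and $kw_k/W_k\to0$.

The proof has two stages. The first is a pathwise reduction of $N$ and $M$ to $C$ and $K$. It is an almost sure analogue of the single large jump principle for defective renewal equations \cite{CNW}. The second is an analysis of $C$ and $K$. Call individual $k$ \emph{early} at time $t$ if $\tau_k\le\sqrt t$.

\begin{proposition}\label{reduce}
Almost surely, $C(t)$ and $K(t)$ are both $t^{-\gamma+o(1)}$, and
\begin{gather}
\sum_k\big|e^{-t}O_k(t)\ind{\tau_k\le\sqrt t}-w_kV_ke^{-G_kt}\big|=o(C(t)),\label{tv}\\
M(t)\sim e^tK(t),\qquad N(t)\sim\frac{e^tC(t)}{1-r}.\label{MN}
\end{gather}
\end{proposition}

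\begin{proof}
\emph{Polynomial bounds.} Let $C'(t)$ be the part of $C(t)$ with $\tau_k>\sqrt t$. By \eqref{wsum}, $\E C(t)=O(h(t))$ and $\E C'(t)=O(t^{-\beta/2}h(t))$. Both $C$ and $C'$ are non-increasing. Markov's inequality and the Borel--Cantelli lemma along $t=2^j$ give
\[
K(t)\le C(t)\le t^{-\gamma+o(1)},\qquad C'(t)\le t^{-\gamma-\beta/2+o(1)} .
\]
Fix $v_0>0$ with $\P(V\ge v_0)\ge1/2$. The probability that no $k\le t^{\gamma+\eps}$ has both $V_k\ge v_0$ and $G_k\le1/t$ is summable over integers $t$. Since $w_k=k^{-1+o(1)}$, it follows that $K(t)\ge t^{-\gamma-o(1)}$. In particular $C'(t)=o(C(t))$.

The function $C$ is log-convex, so $C(t-a)/C(t)\le(C(0)/C(t))^{a/t}$ for $0\leq a\leq t$. The same is true of $K$. Hence
\begin{equation}\label{flat}
C(t-\sqrt t)\sim C(t),\qquad K(t-\sqrt t)\sim K(t).
\end{equation}

\emph{Early individuals.} By \eqref{wsum}, $\sum_kw_k(V_k+Y_k)^2$ has finite mean. So $H=\sup_kw_k^{1/2}(V_k+Y_k)$ is finite. For $\tau_k\le t$,
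\begin{equation}\label{one}
\big|e^{-t}O_k(t)-w_kV_ke^{-G_k(t-\tau_k)}\big|\le e^{-(1-\theta)t}w_k^\theta Y_k\le He^{-(1-\theta)t}.
\end{equation}
There are $e^{O(\sqrt t)}$ early individuals. The left side of \eqref{tv} is therefore at most $C(t-\sqrt t)-C(t)+C'(t)$ plus an exponentially small term. This proves \eqref{tv}.

An individual which is not early has $w_kV_k\le He^{-\sqrt t/2}$. By \eqref{one}, $e^{-t}M(t)$ lies between $K(t)$ and $K(t-\sqrt t)$, up to an error $O(e^{-\sqrt t/2})$. So $M(t)\sim e^tK(t)$.

\emph{The population size.} By Theorem \ref{cmj} and \eqref{flat}, it suffices to consider integers $t$. Fix an integer $A$ and split $e^{-t}\sum_kO_k(t)$ into three parts. By Theorem \ref{cmj}, mothers of age less than $A$ contribute $(r_A+o(1))\Lambda(t)$, where
\[
r_A=\int_0^Ae^{-a}\E\xi(a)\,da\uparrow r\qquad(A\to\infty).
\]
By \eqref{tv}, early mothers contribute $(1+o(1))C(t)$. The remaining mothers contribute at most
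\begin{equation}\label{rest}
\sum_{\sqrt t<\tau_k\le t-A}w_kV_ke^{-G_k(t-\tau_k)}+\eps_A\Lambda(t),
\end{equation}
where $\eps_A\to0$, by \eqref{tail} for the characteristic $Ye^{\theta a}\ind{a\ge0}$.

In \eqref{rest}, replace $V_ke^{-G_k(t-\tau_k)}$ by its conditional mean $h(t-\tau_k)$ given $\mathcal F_{k-1}$. The error is a sum of martingale differences. Its second moment is at most $\E V^2\,e^{-\sqrt t}\,\E W_0$, so it is a.s.\ $O(e^{-\sqrt t/4})$. Grouping by age, the sum in \eqref{rest} is thus at most
\[
e\sum_{A\le j\le t-\sqrt t}h(j)\Lambda(t-j)+o(C(t)).
\]
We claim that
\begin{equation}\label{subexp}
\sum_{A\le j\le t-\sqrt t}h(j)\frac{C(t-j)}{C(t)}\to\sum_{j\ge A}h(j).
\end{equation}
The terms with $j\le\sqrt t$ give the right side, by \eqref{flat}. For $\sqrt t<j\le t/2$ use $C(t-j)/C(t)\le t^{o(1)}$, and for $j>t/2$ use $h(j)/C(t)\le t^{o(1)}$. Each of these two ranges contributes at most $t^{-(\gamma-1)/2+o(1)}$. This proves \eqref{subexp}.

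Write $\kappa_t=\Lambda(t)/C(t)$ and $\eps'_A=\eps_A+e\sum_{j\ge A}h(j)$. By \eqref{basic} we have shown that
\[
1+o(1)\le(1-r_A+o(1))\,\kappa_t\le1+o(1)+(\eps'_A+o(1))\max_{i\le t}\kappa_i .
\]
Choose $A$ with $\eps_A'<1-r$. Looking at the times when $\kappa_t$ equals its running maximum, we see that $(\kappa_t)$ is bounded. Now let $t\to\infty$ and then $A\to\infty$, to obtain $\kappa_t\to1/(1-r)$.
\end{proof}

The mean of $C(t)$ is dominated by the unlikely event that one of the first few individuals has $G_k$ of order $1/t$. The next lemma shows that typically only the individuals beyond $k_t$ contribute, and that together they obey a weak law.

\begin{lemma}\label{weak}
Let $c>0$, and let $g(x)=e^{-cx}$ or $g(x)=x^{-1}e^{-cx}$. In probability,
\[
\frac{k_t}{W_{k_t}}\sum_kw_kV_k\,g(tG_k)\to v\gamma\int_0^\infty g(x)x^{\gamma-1}dx .
\]
\end{lemma}

\begin{proof}
Let $U_k=V_kg(tG_k)$. We have $k_t\P(tG\le x)\to x^\gamma$. By Potter's bounds and dominated convergence,
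\begin{equation}\label{abel}
k_t\,\E g(tG)^q\to\gamma\int_0^\infty g(x)^qx^{\gamma-1}dx<\infty
\end{equation}
for $0<q<\gamma$, and for all $q>0$ if $g$ is exponential. For each $z>0$, subadditivity of $x\mapsto x^{1/4}$ gives
\begin{equation}\label{frac}
\E\Big[\Big(\sum_{k\le zk_t}(k_t/k)^2U_k\Big)^{1/4}\Big]\le\E U_1^{1/4}\sum_{k\le zk_t}(k_t/k)^{1/2}\le\text{const}\cdot\sqrt z .
\end{equation}
Potter's bounds also provide a finite random $H'$ such that
\begin{equation}\label{wpot}
w_k/w_l\le H'\max\{(l/k)^2,(l/k)^{3/4}\}\qquad\text{for all }k,l.
\end{equation}
Fix an integer $L$ and let $\ell=Lk_t$. By \eqref{frac} and \eqref{wpot},
\begin{equation}\label{first}
w_{k_t}^{-1}\sum_{k\le\ell}w_kU_k\quad\text{is tight as }t\to\infty.
\end{equation}
Since $kw_k/W_k\to0$, the terms with $k\le\ell$ are negligible.

For $k>\ell$, put $B_k=\ell w_\ell+\sum_{\ell<j\le k}w_j$. This sequence is predictable and increasing, and $B_k\ge kw_k$. Consider the martingale
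\[
Q_n=\sum_{\ell<k\le n}\frac{w_k}{B_k}(U_k-\E U_1).
\]
Fix $p\in(1,\gamma\wedge2)$. The von Bahr--Esseen inequality \cite{vBE} bounds the $p$th absolute moment of a martingale by twice the sum of those of its increments. With Doob's inequality and \eqref{abel}, it gives
\[
\E\sup_n|Q_n|^p\le\text{const}\cdot\E U_1^p\sum_{k>\ell}k^{-p}\le\text{const}\cdot L^{1-p}k_t^{-p}.
\]
Summation by parts gives
\[
\Big|\sum_{k>\ell}w_kU_k-W_\ell\,\E U_1\Big|\le2(\ell w_\ell+W_\ell)\sup_n|Q_n| .
\]
Almost surely $\ell w_\ell+W_\ell\sim W_\ell\sim W_{k_t}$. Let $t\to\infty$, use \eqref{abel} with $q=1$, and then let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
Let $R(t)=\int_t^\infty C(u)\,du=\sum_kw_kV_kG_k^{-1}e^{-G_kt}$. By Lemma \ref{weak}, in probability,
\begin{equation}\label{rv}
\frac{k_tC(t)}{W_{k_t}}\to v\,\Gamma(\gamma+1),\qquad
\frac{C(ct)}{C(t)}\to c^{-\gamma},\qquad
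\frac{R(ct)}{tC(t)}\to\frac{c^{1-\gamma}}{\gamma-1}.
\end{equation}
As $C$ and $R$ are monotone, $ct$ may be replaced here by any random time which is a.s.\ asymptotic to $ct$. Next,
\[
W_k=\int_0^\infty e^{-u}(N(u)-k)^+du=\int_{\tau_k}^\infty\Lambda(u)\,du-kw_k .
\]
By \eqref{MN}, therefore, $(1-r)W_k\sim R(\tau_k)$ and $(1-r)kw_k\sim C(\tau_k)$ a.s. Since $\tau_k\sim\log k$, \eqref{rv} yields
\begin{equation}\label{key}
\frac{kw_k\log k}{W_k}\to\gamma-1\qquad\text{in probability.}
\end{equation}

\emph{Part (i).} The almost sure statements are in Proposition \ref{reduce}. Since $\tau_{k_t}\sim\gamma\log t$, we have, with ratios tending to $1$ in probability,
\[
\Lambda(t)\sim\frac{v\,\Gamma(\gamma+1)}{1-r}\,\frac{W_{k_t}}{k_t},\qquad
W_{k_t}\sim\frac{R(\tau_{k_t})}{1-r}\sim\frac{\gamma^{1-\gamma}}{\gamma-1}(\log t)\,\Lambda(\log t).
\]
Together these give the remaining claim.

\emph{Part (ii).} By Proposition \ref{reduce}, early mothers account for a proportion $1-r+o(1)$ of the population. So mothers of age at least $A$ who are not early account for $r-r_A+o(1)$. By Theorem \ref{cmj}, mothers of age less than $A$ with $G_k\le\delta$ account for
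\[
\int_0^Ae^{-a}\,\E[\xi(a);G\le\delta]\,da+o(1).
\]
Letting $\delta\to0$ and $A\to\infty$, we see that only early mothers matter in (ii). By \eqref{tv} and \eqref{MN}, the quantity in (ii) is $(1-r)\pi_t([0,x])+o(1)$, where
\[
\pi_t=\frac1{C(T)}\sum_kw_kV_ke^{-G_kT}\,\delta_{tG_k}.
\]
The Laplace transform of $\pi_t$ at $c>0$ is $C(T+ct)/C(T)$. By \eqref{rv} it tends in probability to $(1+c)^{-\gamma}$, the transform of the Gamma law with shape $\gamma$. The continuity theorem, applied along almost surely convergent subsequences, gives (ii).

\emph{Part (iii).} We first show that
\begin{equation}\label{frechet}
K(t)/w_{k_t}\to v\,\Gamma(\gamma+1)/\mathbf e\qquad\text{in distribution.}
\end{equation}
Let $U_k=V_ke^{-tG_k}$. By \eqref{frac} and \eqref{wpot}, the indices $k\le\delta k_t$ are negligible as $\delta\to0$, uniformly in large $t$. The same holds for the indices $k>Lk_t$ as $L\to\infty$, by \eqref{wpot} and the bound
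\[
\E\sum_{k>Lk_t}(k_t/k)^{3/2}U_k^2\le\text{const}\cdot L^{-1/2}.
\]
In the remaining range, $w_k/w_{k_t}\sim k_t/k$ uniformly. For $z>0$, the events $\{(k_t/k)U_k>z\}$ in this range are independent and have uniformly small probabilities. Moreover,
\[
\sum_{\delta k_t<k\le Lk_t}\P\big((k_t/k)U_k>z\big)\to\int_\delta^L\E\Big[\Big(\log^+\frac V{zx}\Big)^\gamma\Big]dx .
\]
The same integral over $(0,\infty)$ equals $v\,\Gamma(\gamma+1)/z$. This proves \eqref{frechet}.

Since $K$ is monotone and $w_{k_{ct}}/w_{k_t}\to c^{-\gamma}$, \eqref{frechet} also holds with $K(T)$ in place of $K(t)$. By \eqref{MN},
\[
(\log t)\frac{M(T)}{N(T)}\sim(1-r)\cdot\frac{K(T)}{w_{k_t}}\cdot\frac{k_tw_{k_t}\log t}{W_{k_t}}\cdot\frac{W_{k_t}}{k_tC(T)} .
\]
Now (iii) follows from \eqref{frechet}, \eqref{key}, \eqref{rv} and $\log k_t\sim\gamma\log t$.

\emph{Part (iv).} The lower limit follows from (iii). By \eqref{MN}, and since $K\le C$, it remains to show that $\limsup K(t)/C(t)\geq1$ a.s.

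Choose deterministic times $t(k)$ with $k_{t(k)}\sim k\log k\log\log k$, and let
\[
E_k=\{V_k\ge v_0,\ G_k\le1/t(k)\}.
\]
These events are independent, $\sum_k\P(E_k)=\infty$, and $E_k$ is independent of $\mathcal F_{k-1}$. On $E_k$, the $k$th term of $C(t(k))$ is at least $v_0w_k/e$. We show that the sum of the other terms, divided by $w_k$, tends to $0$ in probability under $\P(\cdot\mid E_k)$.

For the terms $j<k$, this ratio is $\mathcal F_{k-1}$-measurable, so the conditioning has no effect. It tends to $0$ by \eqref{first}, because $w_{k_{t(k)}}/w_k\to0$.

The sum of the terms $j>k$ has conditional mean $h(t(k))\,\E[W_k\mid\mathcal F_k]$ given $\mathcal F_k$. To bound it, put $\hat\xi_j=\int e^{-a}\xi_j(da)$ and
\[
J_k=\int_0^\infty e^{-u}\Big(1+\sum_{j<k}O_j(u)-k\Big)^+du .
\]
By \eqref{basic}, $J_k\le W_{k-1}$ and $W_k\le J_k+\sum_{j\ge k}w_j\hat\xi_j$. As $J_k$ is $\mathcal F_{k-1}$-measurable and $\E W_k<\infty$, it follows that
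\[
(1-r)\,\E[W_k\mid\mathcal F_k]\le J_k+w_k\hat\xi_k .
\]
By \eqref{key}, $J_k/(w_kk\log k)$ is tight, and its law is unaffected by conditioning on $E_k$. Next, $\hat\xi\le V/G+Y/(1-\theta)$ belongs to $L^p$ for $p\in(1,\gamma\wedge2)$. H\"older's inequality gives
\[
\E[\hat\xi_k\mid E_k]\le\|\hat\xi\|_p\,\P(E_k)^{-1/p}=o(k).
\]
Finally, $h(t(k))\,k\log k\to0$. The conditional Markov inequality now disposes of the terms $j>k$.

Thus, for each $\eps>0$, the events $E'_k=\{K(t(k))>(1-\eps)C(t(k))\}$ satisfy $\P(E'_k\mid E_k)\to1$. Given $L$ and $k_0$, choose $k_1$ with $L\le\sum_{k=k_0}^{k_1}\P(E_k)\le L+1$. The probability that no $E'_k$ with $k\ge k_0$ occurs is at most
\[
e^{-L}+(L+1)\sup_{k\ge k_0}\big(1-\P(E'_k\mid E_k)\big).
\]
Let $k_0\to\infty$ and then $L\to\infty$. We conclude that $E_k'$ occurs infinitely often almost surely, which proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{net}]
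We use the standard embedding of preferential attachment in continuous time; see \cite{AGS,DMM}. Let $\mathcal Y$ be a unit rate Yule process started from $m$ particles and independent of $F$. Put $\xi(t)=\mathcal Y(Ft)/m-1$ and $G=1-F$.

Read each jump of $O_k$ as an edge received by vertex $k$. The degree $m+mO_k$ then increases at rate fitness times degree, and vertex $k+1$ becomes available once $km$ edges have been placed. So the degrees at the times $\tau_n$ have the same joint law as in the network, and $N(\tau_n)=n$.

The martingale $e^{-u}\mathcal Y(u)/m$ converges to a Gamma variable $V>0$, which is independent of $G$. By Doob's inequality,
\[
\E\sup_{u\ge j}\big|e^{-u}\mathcal Y(u)/m-V\big|^2=O(e^{-j}).
\]
Hence $Y$ is square integrable for $\theta=3/4$. Also $\hat\mu(1)=\E[F/(1-F)]=r<1$, so (B) holds. Since $\tau_n\sim\log n$, parts (ii) and (iii) of Theorem \ref{cond} apply with $t=\log n$ and $T=\tau_n$. The upper limit follows from part (iv), because $M$ changes by at most $1$ between $\tau_n$ and $\tau_{n+1}$.
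\end{proof}

\end{document}
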